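\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Anti-selfdual Lagrangians: Stationary equations and dissipative evolutions from one separation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Ghoussoub's variational principle asserts that the functionals $L(x,\Lambda x)$ and $\int_0^TL(t,u,\dot u)\,dt+\ell(u(0),u(T))$ attain the minimum value zero when $L$ is anti-selfdual, $\Lambda$ is skew-adjoint and $\ell$ is a self-dual boundary Lagrangian. We derive both statements directly from the separation of a point from a convex set. Each functional is the restriction of a convex function to a linear subspace, and the separating hyperplane is itself the minimizer, because the annihilator of that subspace is a copy of the subspace. The auxiliary Lagrangians of the existing proofs, and the computation of their Legendre transforms, are not needed. Some of the original hypotheses have to be corrected, and we justify each correction by a counterexample. In particular, coercivity alone does not force the minimum to be zero in infinite dimensions. The evolution theorem is proved for exactly those boundary Lagrangians for which it is true.

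\tableofcontents

\section{Introduction}

Let $\varphi$ be a convex function and $\Lambda$ a skew-adjoint operator. The problems
\[
-\Lambda x\in\partial\varphi(x)\qquad\hbox{and}\qquad -\dot u(t)\in\partial\varphi(u(t)),\quad u(0)=v_0,
\]
can be written as cases of equality in the Fenchel--Young inequality. Their solutions are therefore the zeros of certain non-negative convex functionals. This was observed by Brezis and Ekeland \cite{BE} and by Nayroles \cite{Na}, and was developed by Auchmuty \cite{Au}. To obtain an existence theorem from it, one must show that the value zero is reached. Ghoussoub and Tzou \cite{GT1} did so for gradient flows. Ghoussoub \cite{G} then treated all {\it anti-selfdual (ASD) Lagrangians}, that is, those satisfying $L^*(p,x)=L(-x,-p)$. His main result says that, under a boundedness or coercivity hypothesis, the functionals
\[
I(x)=L(x,\Lambda x)\qquad\hbox{and}\qquad I(u)=\int_0^TL(t,u(t),\dot u(t))\,dt+\ell(u(0),u(T))
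\]
have minimum zero. The stationary form is \cite[Proposition 2.1, Theorems 2.4 and 4.1]{G}, and the time dependent form is \cite[Theorem 6.2]{G}. All references to \cite{G} are to the 2005 preprint.

The proof in \cite{G} has two stages. Functionals of the form $M(x,0)$ are treated first, through a subgradient of the value function $h(p)=\inf_xM(x,p)$. Every other functional is then brought to that form, by constructing an auxiliary Lagrangian $M$ and computing its Legendre transform. Three constructions are needed for the theorems above: the right shift $L(x,\Lambda x+p)$, the left shift $L(x+\Lambda^{-1}p,\Lambda x)$, and a Lagrangian on the product of the path space with its dual \cite[Propositions 3.1 and 6.2]{G}. The same two stages appear in later work, for example in \cite{GT2} and \cite{BG}. The monograph \cite{Gb} gives an account of the theory.

We propose to leave $L$ unchanged and to look at the subspace $V$ on which it is being minimized. This is the graph of $\Lambda$ in the first case, and the space of quadruples $(u,\dot u,u(0),u(T))$ in the second. In both cases the annihilator $V^\perp$ is $V$ itself, up to signs and the order of the coordinates. The argument then runs as follows. Since $L\geq0$ on $V$, some linear functional lies below $L$ and vanishes on $V$. Since it vanishes on $V$, it corresponds to a point of $V$. Since it lies below $L$, anti-selfduality gives $L\leq0$ at that point. The value function, the three auxiliary Lagrangians and the dual of the path space all drop out.

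The ingredients have a long history. That a self-dual convex program has value zero is an old idea (see Dorn \cite{Do}), and its use for these equations is due to \cite{GT1,G}. The duality between minimizing $F$ on $V$ and $F^*$ on $V^\perp$ is classical \cite[Corollary 31.4.2]{R1}. Rockafellar represented dual variables by arcs in his theory of Bolza problems \cite{R3}, and the conjugation of integral functionals is also his \cite{R2}. The closest abstract relatives of our Theorem \ref{basic} are the ``pos--neg'' theorems of Simons \cite[Section 4]{S}, which rest on Fenchel duality. When $\Lambda=0$ no auxiliary Lagrangian is needed, and our separation is then the one behind the subgradient in \cite[Proposition 2.1]{G}. The simplification consists in removing the second and longer stage of the proof.

The statements of \cite{G} cannot all be proved as printed, because some of their cases are false. We make the following changes.
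\begin{itemize}
\item The coercivity hypothesis (A) of \cite[Theorem 4.1]{G}, also used in \cite[Theorem 2.4]{G}, is insufficient (Example 1). We add that $I\not\equiv+\infty$ and, in infinite dimensions, an interior point condition. Hypothesis (B) is kept as it is.
\item Theorem 6.2 of \cite{G} is stated for every self-dual $\ell$, but its proof uses a bound on $\ell(\cdot,0)$. We assume a weaker condition and show that it is necessary (Proposition \ref{sharp}). It always holds for the initial value problem.
\item We state two assumptions that are implicit in \cite{G}. The operator $R$, which the introduction of \cite{G} calls an automorphism, is onto. The state space of the evolution is separable. Neither assumption can be dropped (Examples 2 and 3).
\end{itemize}

Section 2 contains the separation argument. Sections 3 and 4 deduce the stationary and the time dependent principles, without using any result of \cite{G}. Section 5 contains the counterexamples and is not needed for the proofs. We do not discuss the further results of \cite{G} on spatial boundary operators and on semi-groups.

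\section{A variational property of convex functions on subspaces}

All spaces are real. For a normed space $E$, a function $F:E\to\R\cup\{+\infty\}$ and a linear subspace $V$, we write
\[
F^*(f)=\sup\{f(z)-F(z);\ z\in E\},\qquad V^\perp=\{f\in E^*;\ f=0\hbox{ on }V\}.
\]
By definition $F(z)+F^*(f)\geq f(z)$, with equality exactly when $f\in\partial F(z)$. This is the Fenchel--Young inequality.

We use the separation theorem in the following form. {\it Let ${\cal C}$ be a non-empty convex subset of a normed space, with $0$ not in its interior. If ${\cal C}$ has an interior point, or if the space is finite dimensional, then some non-zero continuous linear functional is non-negative on ${\cal C}$.} Such a functional is positive at every interior point of ${\cal C}$.

\begin{theorem}\label{basic}
Let $F:E\to\R\cup\{+\infty\}$ be convex. Let $j$ and $k$ map a set $U$ onto $V$ and onto $V^\perp$ respectively, in such a way that
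\begin{equation}\label{sd}
F^*(ku)=F(ju)\quad\hbox{for all }u\in U.
\end{equation}
Assume that for some $c>0$,
\begin{equation}\label{Q}
V+\{F\leq c\}\ \hbox{ is a neighborhood of $0$ in $E$.}
\end{equation}
Then there is $\bar u\in U$ such that $F(j\bar u)=\inf_VF=0$ and $k\bar u\in\partial F(j\bar u)$.
\end{theorem}

\pf We have $F\geq0$ on $V$, since
\begin{equation}\label{pos}
2F(ju)=F(ju)+F^*(ku)\geq\braket{ku}{ju}=0.
\end{equation}
So the convex set ${\cal C}=\{(w+z,r);\ w\in V,\ F(z)<r\}\subset E\times\R$ does not contain the origin. By (\ref{Q}), it has $(0,c+1)$ as an interior point. A separating functional is positive at that point, so it can be normalized to the form $(z,r)\mapsto r-f(z)$ with $f\in E^*$. Thus
\[
f(w)+f(z)\leq F(z)\quad\hbox{for all }w\in V,\ z\in E.
\]
Fixing $z$ with $F(z)$ finite, we see that $f$ is bounded above on $V$. Hence $f\in V^\perp$, and $f=k\bar u$ for some $\bar u$. Taking $w=0$ gives $F(j\bar u)=F^*(f)\leq0$. Equality therefore holds in (\ref{pos}) at $\bar u$, which proves both claims.
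\epf

\section{ASD Lagrangians in stationary problems}

Let $X$ be a reflexive Banach space. A {\it Lagrangian} is a proper convex lower semi-continuous function $L:X\times X^*\to\R\cup\{+\infty\}$. Its Legendre transform is
\[
L^*(q,y)=\sup\{\braket qx+\braket yp-L(x,p);\ x\in X,\ p\in X^*\}.
\]

\begin{definition}\rm (\cite{G}) Let $R:X\to X$ and $\Gamma:X\to X^*$ be bounded linear operators. The Lagrangian $L$ is {\it $R$-antiselfdual on the graph of $\Gamma$} if
\[
L^*(\Gamma y,y)=L(-Ry,-R^*\Gamma y)\quad\hbox{for all }y\in X.
\]
When $R$ is the identity, $L$ is said to be {\it anti-selfdual on the graph of $\Gamma$}.
\end{definition}

An ASD Lagrangian is anti-selfdual on every graph. For a bounded linear operator $\Lambda:X\to X^*$, put
\[
I(x)=L(x,\Lambda x)\qquad\hbox{and}\qquad D_c=\{p-\Lambda x;\ L(x,p)\leq c\}\subset X^*.
\]
The sets $D_c$ are convex and increase with $c$.

\begin{theorem}\label{stat}
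Suppose that $R$ is onto, that $\Lambda R$ is skew-adjoint, and that $L$ is $R$-antiselfdual on the graph of $-\Lambda^*$. Let one of the following conditions hold:
\begin{itemize}
\item[\rm (A$'$)] $I\not\equiv+\infty$, $I(Ry)\to+\infty$ as $\|y\|\to\infty$, and either $\dim X<\infty$ or some $D_c$ has an interior point.
\item[\rm (B)] $\Lambda$ is invertible and $L(\cdot,0)$ is bounded above near $0$.
\item[\rm (C)] For some $x_0\in X$, the function $p\mapsto L(x_0,\Lambda x_0+p)$ is bounded above near $0$.
\end{itemize}
Then there is $\bar y\in X$ such that $\bar x=-R\bar y$ satisfies
\[
L(\bar x,\Lambda\bar x)=\inf_{x\in X}L(x,\Lambda x)=0\qquad\hbox{and}\qquad(-\Lambda^*\bar y,\bar y)\in\partial L(\bar x,\Lambda\bar x).
\]
\end{theorem}

When $R$ is the identity, the assumptions say that $\Lambda$ is skew-adjoint and that $L$ is anti-selfdual on its graph, and the inclusion reads $(-\Lambda\bar x,-\bar x)\in\partial L(\bar x,\Lambda\bar x)$. This is the setting of \cite[Theorem 4.1]{G}. Case (C) with $\Lambda=0$ is \cite[Proposition 2.1]{G}, and case (A$'$) is the corrected form of \cite[Theorem 2.4]{G}.

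\medskip
\pf Take $E=X\times X^*$ and $F=L$, and let $V$ be the graph of $\Lambda$. A pair $(q,y)\in X^*\times X$ annihilates $V$ exactly when $q=-\Lambda^*y$. Hence
\[
jy=(-Ry,-\Lambda Ry)\qquad\hbox{and}\qquad ky=(-\Lambda^*y,y)
\]
map $X$ onto $V$ and onto $V^\perp$. As $R^*\Lambda^*=-\Lambda R$, the assumption on $L$ is precisely (\ref{sd}). Moreover $V+\{L\leq c\}=\{(x,p);\ p-\Lambda x\in D_c\}$. So Theorem \ref{basic} gives the result as soon as some $D_c$ is a neighborhood of $0$.

Under (C) this is immediate. Under (B), if $L(\cdot,0)\leq c$ on a neighborhood $N$ of $0$, then $D_c$ contains the neighborhood $-\Lambda N$.

Under (A$'$), we first check that $0$ is interior to $D=\bigcup_cD_c$. If not, there is $y\neq0$ with $\braket yd\leq0$ for all $d\in D$. Choose $y_0$ with $I(-Ry_0)$ finite. By (\ref{sd}), for every $s>0$,
\[
I(-R(y_0+sy))=\sup_{x,p}\{\braket{y_0+sy}{p-\Lambda x}-L(x,p)\}\leq I(-Ry_0),
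\]
which contradicts coercivity. Now if $\dim X<\infty$, a single $D_c$ contains the vertices of a small simplex around $0$. If instead $e$ is interior to some $D_c$, then $-se\in D_{c'}$ for some $s>0$ and $c'\geq c$, and $0$ is interior to $D_{c'}$ by convexity.
\epf

\begin{remark}\rm
Let $L(x,p)=\psi(x)+\psi^*(-p)$, where $\psi$ is proper, convex and lower semi-continuous and $\psi(x)/\|x\|\to+\infty$. Then $\psi^*$ is bounded on bounded sets, so (C) holds at any $x_0$ in the domain of $\psi$. The applications of Lax--Milgram type in \cite{G} are therefore not affected by the change from (A) to (A$'$).
\end{remark}

\section{ASD Lagrangians in evolution problems}

Let $H$ be a separable Hilbert space and $0<T<\infty$. Write $L^2_H=L^2([0,T];H)$, and let $A^2_H$ be the space of absolutely continuous paths $u:[0,T]\to H$ with $\dot u\in L^2_H$. On a product $[0,T]\times Z$, measurability refers to the product of the Lebesgue and Borel $\sigma$-fields.

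\begin{definition}\rm (\cite{G}) A measurable function $L$ on $[0,T]\times H\times H$ is an {\it ASD Lagrangian} if each $L(t,\cdot,\cdot)$ is a Lagrangian and $L^*(t,p,x)=L(t,-x,-p)$ for all $t,x,p$. A Lagrangian $\ell$ on $H\times H$ is a {\it self-dual boundary Lagrangian} if $\ell^*(-a,b)=\ell(a,b)$ for all $a,b$.
\end{definition}

For such an $L$, the Fenchel--Young inequality reads
\begin{equation}\label{FY}
L(t,x,p)+L(t,y,q)\geq-\braket xq-\braket yp.
\end{equation}
In particular $L(t,x,p)\geq-\braket xp$, so $\int_0^TL(t,x(t),p(t))\,dt$ is well defined in $\R\cup\{+\infty\}$ for $x,p\in L^2_H$. To $\ell$ we associate the convex sets
\[
K_c=\{a-b;\ \ell(a,b)\leq c,\ \|a\|+\|b\|\leq c\}\subset H.
\]

Since $L$ is only measurable in $t$, we need, as does \cite{G}, the standard projection and selection theorem \cite[Theorems III.22 and III.23]{CV}. {\it If $Z$ is a complete separable metric space and $S\subset[0,T]\times Z$ is measurable, then the projection of $S$ on $[0,T]$ is Lebesgue measurable, and $S$ contains the graph of a measurable map defined on that projection.}

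\begin{theorem}\label{evol}
Let $L$ be an ASD Lagrangian on $[0,T]\times H\times H$ such that $x\mapsto\int_0^TL(t,x(t),0)\,dt$ is bounded above on the bounded sets of $L^2_H$. Let $\ell$ be a self-dual boundary Lagrangian such that
\begin{equation}\label{K}
K_c\ \hbox{ is a neighborhood of $0$ in $H$ for some }c.
\end{equation}
\begin{enumerate}
\item The functional $I(u)=\int_0^TL(t,u,\dot u)\,dt+\ell(u(0),u(T))$ attains the minimum value $0$ at some $v\in A^2_H$. In particular, $L(t,v(t),\dot v(t))$ is finite for almost all $t$.
\item For any $v_0\in H$, this applies to
\[
\ell(a,b)=\tfrac12\|a\|^2-2\braket{v_0}{a}+\|v_0\|^2+\tfrac12\|b\|^2.
\]
The minimizer $v$ is then unique, $v(0)=v_0$, and
\begin{align}
(-\dot v(t),-v(t))&\in\partial L(t,v(t),\dot v(t))&&\hbox{for almost all }t,\label{incl}\\
\|v(t)\|^2&=\|v_0\|^2-2\int_0^tL(s,v,\dot v)\,ds&&\hbox{for all }t.\label{energy}
\end{align}
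If $L$ does not depend on $t$ and $v$ is of class $C^1$, then $\|\dot v(t)\|\leq\|\dot v(0)\|$ on $[0,T]$.
\end{enumerate}
\end{theorem}

The hypothesis on $L$ follows from the one in \cite[Theorem 6.2]{G}, namely
\begin{equation}\label{growth}
\int_0^TL(t,x(t),0)\,dt\leq C(1+\|x\|^2_{L^2_H}).
\end{equation}
Condition (\ref{K}) holds whenever $\ell(\cdot,0)$ is bounded above near $0$. The inclusion (\ref{incl}) contains the Euler--Lagrange equation $\frac d{dt}\partial_pL=\partial_xL$ listed in \cite{G}, with the subgradients $\partial_pL=-v$ and $\partial_xL=-\dot v$.

\medskip
\pf (1) We apply Theorem \ref{basic} in the Hilbert space $E=L^2_H\times L^2_H\times H\times H$, with $U=A^2_H$, $V=j(U)$ and
\begin{gather*}
F(x,p,a,b)=\int_0^TL(t,x(t),p(t))\,dt+\ell(a,b),\\
ju=(u,\dot u,u(0),u(T)),\qquad kv=(-\dot v,-v,-v(0),v(T)).
\end{gather*}
Then $I=F\circ j$, and there are three hypotheses to check.

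\smallskip
{\it The range of $k$ is $V^\perp$.} Integration by parts gives $kv\in V^\perp$. Given $f\in V^\perp$, choose $\dot v$ and $v(0)$ so that $f-kv$ has the form $(0,y,0,\beta)$. Testing it on the path $u$ with $\dot u=y$ and $u(T)=\beta$ gives $\|y\|^2+\|\beta\|^2=0$. So $f=kv$.

\smallskip
{\it Condition (\ref{Q}).} If $z=(x,p,a,b)$ is small enough, then by (\ref{K}) we can write $a-b+\int_0^Tp\,dt=a'-b'$ with $\ell(a',b')\leq c$ and $\|a'\|\leq c$. The path $u(t)=a-a'+\int_0^tp\,ds$ satisfies
\[
z-ju=(x-u,0,a',b').
\]
Here $x-u$ stays in a bounded subset of $L^2_H$, so $F(z-ju)$ is bounded above independently of $z$.

\smallskip
{\it Condition (\ref{sd}).} Fix $v\in A^2_H$. For $\zeta=(\xi,\eta)\in H\times H$, put
\[
g(t,\zeta)=-\braket{\dot v(t)}{\xi}-\braket{v(t)}{\eta}-L(t,\xi,\eta).
\]
The self-duality of $L$ and of $\ell$ gives $\sup_\zeta g(t,\zeta)=L(t,v(t),\dot v(t))$ and
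\[
F^*(kv)=\sup_{\zeta(\cdot)\in L^2_H\times L^2_H}\int_0^Tg(t,\zeta(t))\,dt+\ell(v(0),v(T)).
\]
Hence $F^*(kv)\leq F(jv)$. For the converse, let $g_n(t)=\sup_{\|\zeta\|\leq n}g(t,\zeta)$, which is finite by (\ref{FY}). By the projection and selection theorem, $g_n$ is measurable and there is a measurable $\zeta_n$ with $\|\zeta_n(t)\|\leq n$ and $g(t,\zeta_n(t))\geq g_n(t)-1/n$. The $g_n$ lie above the integrable function $-L(t,0,0)$ and increase to $L(t,v,\dot v)$. Monotone convergence gives $F^*(kv)\geq F(jv)$, and (1) is proved.

\medskip
(2) These consequences are drawn much as in \cite{G}. The given $\ell$ equals $\frac12\|a-2v_0\|^2-\|v_0\|^2+\frac12\|b\|^2$. It is therefore self-dual and continuous, and (1) applies. We have
\[
I(u)=\int_0^T\big[L(t,u,\dot u)+\braket u{\dot u}\big]\,dt+\|u(0)-v_0\|^2,
\]
where the integrand is non-negative. So $I(v)=0$ means that $v(0)=v_0$ and
\begin{equation}\label{zero}
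L(t,v,\dot v)=-\braket v{\dot v}\quad\hbox{almost everywhere}.
\end{equation}
This is the case of equality in the Fenchel--Young inequality, which gives (\ref{incl}). Integrating it gives (\ref{energy}).

If $v$ and $w$ both satisfy (\ref{zero}), then (\ref{FY}) yields $\braket{v-w}{\dot v-\dot w}\leq0$, so $\|v-w\|$ is non-increasing. This proves uniqueness. In the autonomous case we may take $w=v(\cdot+h)$ on $[0,T-h]$, and we obtain $\|v(t+h)-v(t)\|\leq\|v(h)-v(0)\|$. Dividing by $h$ and letting $h\to0$ proves the last claim for $t<T$. It holds at $T$ by continuity.
\epf

\begin{remark}\rm
Let $\Lambda_t$ be bounded skew-adjoint operators on $H$, with $t\mapsto\Lambda_tx$ measurable for each $x$. Anti-selfduality says that
\[
L(t,x,p)=\sup_{y,q}\{-\braket xq-\braket yp-L(t,y,q)\},
\]
and the bijection $(x,p)\mapsto(x,p+\Lambda_tx)$ preserves the form $\braket xq+\braket yp$. So $L(t,x,p+\Lambda_tx)$ is again ASD, as noted in \cite{G}. Theorem \ref{evol} thus covers the integrands $L(t,u,\dot u+\Lambda_tu)$, the boundedness hypothesis being placed on $\int_0^TL(t,x,\Lambda_tx)\,dt$.
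\end{remark}

\section{The role of the hypotheses}

\subsection{Coercivity in the stationary principle}

Hypothesis (A) of \cite[Theorem 4.1]{G} asks only that $L(x,\Lambda x)/\|x\|\to+\infty$. Read literally, it allows $I\equiv+\infty$, which occurs for $\Lambda=0$ and $L(x,p)=\varphi(x)+\varphi^*(-p)$ with $\varphi$ linear and non-zero. The following example shows that it is insufficient even when $I$ is a continuous, uniformly convex quadratic function.

\subsubsection*{Example 1: A coercive ASD functional with positive minimum}

On $X=\ell^2$, with its standard basis $(e_n)_{n\geq1}$, define
\[
\Lambda e_{2n-1}=\frac{e_{2n}}n,\qquad\Lambda e_{2n}=-\frac{e_{2n-1}}n,\qquad f=\sum_{n\geq1}\frac{e_{2n}}n.
\]
The operator $\Lambda$ is bounded, skew-adjoint and injective, and $f$ is not in its range. Consider the ASD Lagrangian $L(x,p)=\varphi(x)+\varphi^*(-p)$, where
\[
\varphi(x)=\tfrac12\|\Lambda x\|^2+\tfrac12(\braket fx-1)^2.
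\]
The map $y\mapsto(\Lambda y,\braket fy)$ has dense range in $X\times\R$. Indeed, a pair $(z,s)$ orthogonal to the range satisfies $\Lambda z=sf$, so that $s=0$ and then $z=0$. It follows that
\[
\varphi^*(-\Lambda x)=\sup_y\Big\{\braket x{\Lambda y}-\tfrac12\|\Lambda y\|^2-\tfrac12(\braket fy-1)^2\Big\}=\tfrac12\|x\|^2.
\]
Therefore
\[
L(x,\Lambda x)=\tfrac12\|x\|^2+\tfrac12\|\Lambda x\|^2+\tfrac12(\braket fx-1)^2\geq\frac1{2(1+\|f\|^2)},
\]
by the Cauchy--Schwarz inequality applied to $1=\braket fx+(1-\braket fx)$. So (A) holds and the minimum is positive.

The gap is in \cite[Remark 2.2]{G}. Coercivity of $h^*$ gives an upper bound for $h^{**}$, but the value function $h$ need not be lower semi-continuous. The Lagrangian $L(x,\Lambda x-p)$ shows that the version quoted in \cite[Theorem 2.4]{BG} needs the same correction.

\begin{remark}\rm
The interior point condition in (A$'$) is necessary for solvability with an open set of right-hand sides. Suppose that the equation $L(x,\Lambda x+f)+\braket xf=0$ has a solution for every $f$ in a non-empty open set. That set is then covered by the weakly compact sets
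\[
\{p-\Lambda x;\ L(x,p)\leq n,\ \|x\|+\|p\|\leq n\}\subset D_n,
\]
and one of them has an interior point by Baire's theorem.
\end{remark}

\subsection{The admissible boundary Lagrangians}

The indicator function of $\{a=b\}$, which describes periodic paths, is a self-dual boundary Lagrangian that violates (\ref{K}). By the next result, \cite[Theorem 6.2]{G} fails for it, and Theorem \ref{evol} covers every $\ell$ for which that statement is true.

\begin{proposition}\label{sharp}
Let $\ell$ be a self-dual boundary Lagrangian on $H\times H$, where $H\neq\{0\}$. Suppose that $I$ has a zero in $A^2_H$ for every ASD Lagrangian $L$ satisfying (\ref{growth}). Then (\ref{K}) holds.
\end{proposition}

\pf Given $e\neq0$, let $\varphi(x)=\log(1+\exp\braket ex)$ and $L(x,p)=\varphi(x)+\varphi^*(-p)$. Since $\varphi^*(0)=0$, the bound (\ref{growth}) holds. Let $I(v)=0$. The Fenchel--Young inequality gives $\ell(a,b)\geq\frac12(\|b\|^2-\|a\|^2)$, so $v$ satisfies (\ref{zero}). Thus $-\dot v=\nabla\varphi(v)$ is almost everywhere a positive multiple of $e$. As $\ell(v(0),v(T))$ is finite, we get $v(0)-v(T)=se\in K_n$ for some $s>0$ and some $n$.

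The sets $K_n$ are convex, weakly compact and increasing. Using $e$ and $-e$, we see that they eventually contain $0$, and hence that $H=\bigcup_nnK_n$. By Baire's theorem, some $K_n$ has an interior point $e\neq0$. Since $-se\in K_m$ for some $s>0$ and $m\geq n$, the origin is interior to $K_m$.
\epf

\subsection{The two implicit assumptions}

\subsubsection*{Example 2: An operator $R$ that is not onto}

Let $R$ be the right shift on $\ell^2$, let $\Lambda=0$, and let
\[
L(x,p)=\tfrac12\|x-e_1\|^2+\tfrac12\|p\|^2-\tfrac14.
\]
Then $L^*(0,y)=\frac12\|y\|^2+\frac14=L(-Ry,0)$, and both (A$'$) and (C) hold. However, $\inf_xL(x,0)=-\frac14$.

\subsubsection*{Example 3: A state space that is not separable}

Let $H=\ell^2([0,T])$, with orthonormal basis $(e_t)_{t\in[0,T]}$. The function $\varphi_t(x)=\frac12\|x-e_t\|^2$ yields
\[
L(t,x,p)=\varphi_t(x)+\varphi_t^*(-p)=\tfrac12\|x\|^2+\tfrac12\|p\|^2-\braket{e_t}{x+p}+\tfrac12.
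\]
This function is measurable. Indeed, if $J_n(t)$ is the interval containing $t$ in the $n$-th dyadic partition of $[0,T]$, and $x^\pm$ are the positive and negative parts of $x$, then
\[
\braket{e_t}x=\lim_{n\to\infty}\big(\|1_{J_n(t)}x^+\|-\|1_{J_n(t)}x^-\|\big).
\]
So $L$ is an ASD Lagrangian, and it satisfies (\ref{growth}). A path $u\in A^2_H$ takes its values in the closed span of countably many basis vectors, so $\braket{e_t}{u(t)+\dot u(t)}=0$ for almost all $t$. For the initial value problem with $v_0=0$, it follows that $I(u)\geq T/2$ for every $u$.

\begin{thebibliography}{99}

\bibitem{Au} G. Auchmuty, {\it Saddle points and existence-uniqueness for evolution equations}, Differential Integral Equations 6 (1993), 1161--1171.

\bibitem{BG} S. Boroushaki and N. Ghoussoub, {\it A self-dual variational approach to stochastic partial differential equations}, arXiv:1710.01414.

\bibitem{BE} H. Brezis and I. Ekeland, {\it Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 971--974.

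\bibitem{CV} C. Castaing and M. Valadier, {\it Convex Analysis and Measurable Multifunctions}, Lecture Notes in Mathematics 580, Springer, 1977.

\bibitem{Do} W. S. Dorn, {\it Self-dual quadratic programs}, J. Soc. Indust. Appl. Math. 9 (1961), 51--54.

\bibitem{G} N. Ghoussoub, {\it Anti-selfdual Lagrangians: Variational resolutions of non self-adjoint equations and dissipative evolutions}, arXiv:math/0503571 (2005). A revised version appeared in Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 171--205.

\bibitem{Gb} N. Ghoussoub, {\it Self-dual Partial Differential Systems and Their Variational Principles}, Springer, 2009.

\bibitem{GT1} N. Ghoussoub and L. Tzou, {\it A variational principle for gradient flows}, Math. Ann. 330 (2004), 519--549.

\bibitem{GT2} N. Ghoussoub and L. Tzou, {\it Anti-selfdual Lagrangians II: Unbounded non self-adjoint operators and evolution equations}, arXiv:math/0503574.

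\bibitem{Na} B. Nayroles, {\it Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 1035--1038.

\bibitem{R2} R. T. Rockafellar, {\it Integrals which are convex functionals}, Pacific J. Math. 24 (1968), 525--539.

\bibitem{R1} R. T. Rockafellar, {\it Convex Analysis}, Princeton University Press, 1970.

\bibitem{R3} R. T. Rockafellar, {\it Existence and duality theorems for convex problems of Bolza}, Trans. Amer. Math. Soc. 159 (1971), 1--40.

\bibitem{S} S. Simons, {\it SSDB spaces and maximal monotonicity}, arXiv:1001.0064.

\end{thebibliography}

\end{document}
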